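\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[vcentermath,enableskew]{youngtab}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fZ}{\mathfrak{Z}}
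\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\eType}{eType}
\DeclareMathOperator{\eRS}{eRS}
\DeclareMathOperator{\eRSK}{eRSK}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SSYT}{SSYT}

\begin{document}
\title[The exotic Robinson--Schensted--Knuth correspondence]{Irreducible components of exotic Spaltenstein varieties and the exotic Robinson--Schensted--Knuth correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar, Rosso and Saunders computed the relative position of two generic complete flags in an exotic Springer fibre by a bumping algorithm on standard bitableaux. We extend their theorem to any pair of parabolic subgroups of the symplectic group. The result is an explicit bijection between centrally symmetric matrices and pairs of semistandard bitableaux, and we also give a closed formula for it in the style of Greene's theorem. To do this we determine which strata of an exotic Spaltenstein variety are non-empty, prove that these strata are irreducible, and compute their dimensions. This proves two conjectures of Rosso and Saunders, previously known for nilpotent endomorphisms of square zero.
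\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Robinson--Schensted--Knuth correspondence \cite{Kn} is a bijection
\[
\left\{\begin{array}{c}\text{non-negative integer matrices with}\\ \text{row sums $\alpha$ and column sums $\beta$}\end{array}\right\}
\overset{\sim}{\longleftrightarrow}\bigsqcup_{\lambda}\SSYT(\lambda,\alpha)\times\SSYT(\lambda,\beta),
\]
where $\SSYT(\lambda,\alpha)$ is the set of semistandard tableaux of shape $\lambda$ and content $\alpha$. It can be defined by insertion, or without recursion through Greene's theorem \cite{Gr} on unions of increasing subsequences. It also arises in geometry. Tableaux label the components of Springer fibres and Spaltenstein varieties of type A \cite{Spa}, and the correspondence records the relative position of two generic flags in these components. Steinberg proved this for complete flags \cite{St1,St2}, and Rosso for partial flags \cite{Ro}.

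Kato's exotic nilpotent cone \cite{Kat} gives a setting for the same questions in type C. Its orbits are labelled by bipartitions. Nandakumar, Rosso and Saunders showed in \cite{NRS1} that standard bitableaux label the components of the exotic Springer fibres. The main theorem of their sequel \cite{NRS2} says that the generic relative position of two such components is given by a bumping algorithm, the exotic Robinson--Schensted correspondence. (Henderson and Trapa \cite{HT} use the same name for a different bijection.)

Rosso and Saunders \cite{RS} then introduced exotic Spaltenstein varieties, which consist of partial flags containing a Lagrangian subspace and need not be equidimensional. They conjectured that the components of the expected dimension are labelled by semistandard bitableaux \cite[Conjecture 2.19]{RS}. They reduced this to a stronger conjecture on the irreducibility and dimension of certain varieties of isotropic subspaces \cite[Conjecture 2.22]{RS}, and proved both conjectures when the nilpotent endomorphism has square zero. They also pointed out that the first conjecture would give rise to an exotic Robinson--Schensted--Knuth correspondence.

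We prove both conjectures for all nilpotent endomorphisms, and we determine the correspondence. Our flags need not contain a Lagrangian subspace, so all parabolic subgroups are allowed. Theorem \ref{thm:B} replaces the conjectured dimension bound by an exact formula and a criterion for non-emptiness, and Theorem \ref{thm:components} deduces the same information for every stratum of every exotic Spaltenstein variety. The Main Theorem \ref{thm:main} then describes the geometric bijection
\[
\cM(\alpha,\beta)\overset{\sim}{\longleftrightarrow}\bigsqcup_{\rho\in\cQ_n}\cT^\alpha(\rho)\times\cT^\beta(\rho)
\]
between centrally symmetric matrices and pairs of semistandard bitableaux. It does so both by an algorithm and by a formula in terms of disjoint chains. To our knowledge the formula is new even for complete flags. The proofs use no theorem from \cite{NRS1,NRS2,RS}; in particular they give another proof of the main theorem of \cite{NRS2}.

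Several ideas come from earlier work. The induction on the flag is Spaltenstein's, as adapted in \cite{NRS1,RS}, and the two decompositions of the Steinberg variety are from \cite{St1}. Standardisation is used for partial flags of type A in \cite{Ro}. Our chain formula follows the computation by Gansner \cite{Ga} and Saks of the Jordan type of a generic nilpotent element of an incidence algebra (see \cite[Section 6]{BF}), with determinants replaced by Tutte's Pfaffians \cite{Tu}. Growth diagrams are due to Fomin \cite{Fo}, and we read them geometrically as van Leeuwen \cite{vL} does in type A. Finally, we work with alternating forms over $\C[[t]]$. When the vector in the exotic pair is zero, this is the setting of the alternating Hall module of Shen and Van Peski \cite{SVP}.

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:background} fixes notation and states the facts about exotic orbits that we assume.
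\item Section \ref{sec:algorithm} describes the algorithm and the chain invariants, and states the main results.
\item Section \ref{sec:subspaces} studies isotropic subspaces of the kernel and proves the conjectures of Rosso and Saunders.
\item Section \ref{sec:proof} proves the Main Theorem. Further examples are in the Appendix.
\end{itemize}

\section{Background}\label{sec:background}
All varieties are complex. A property holds \emph{generically} on an irreducible variety if it holds on a dense open subset. We write $m_+=\max(m,0)$.

\subsection{Partitions}
We number the rows of a bipartition $(\mu,\nu)$ as in \cite{NRS2}. That is, we identify it with the sequence
\[
\rho=(\rho_1,\rho_2,\rho_3,\ldots)=(\mu_1,\nu_1,\mu_2,\nu_2,\ldots).
\]
Thus a bipartition is a finitely supported sequence of non-negative integers with $\rho_r\geq\rho_{r+2}$ for all $r$. Its size is $|\rho|=\sum_r\rho_r$, and $\cQ_n$ is the set of bipartitions of size $n$. Let $\one_r$ be the $r$-th unit vector. Row $r$ is \emph{addable} if $\rho+\one_r$ is a bipartition, and \emph{removable} if $\rho-\one_r$ is one.

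To $\rho$ we attach the partition $\sigma$ with parts $\sigma_r=\rho_r+\rho_{r+1}$, and its transpose $\eta=\sigma^t$. For a second bipartition $\rho'$ we write $\sigma'$ and $\eta'$. The partition $\sigma$ determines $\rho$, since a column of $\sigma$ of height $m$ contributes one box to each of the rows $m,m-2,\ldots$ of $\rho$. With $q(m)=\lfloor m^2/4\rfloor$, this also gives
\begin{equation}\label{eq:b}
b(\rho):=\sum_r(r-1)\rho_r=\sum_j q(\eta_j).
\end{equation}

\begin{definition}\label{def:admissible}
Let $\rho,\rho'$ be bipartitions and put $e=\rho-\rho'$. Row $r$ is \emph{exceptional} if $e_r\notin\{0,1\}$. The \emph{defect} $\delta(\rho,\rho')$ is the number of exceptional rows. The pair $(\rho,\rho')$ is \emph{admissible} if every exceptional row $r$ satisfies
\[
r\geq2,\qquad \rho_{r-1}=\rho_{r+1},\qquad (e_{r-1},e_r,e_{r+1})\in\{(0,2,0),(1,-1,1)\}.
\]
\end{definition}

The defect is zero exactly when $\rho'$ arises from $\rho$ by removing a vertical strip from each of $\mu$ and $\nu$.

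\begin{definition}[Semistandard bitableaux]
A \emph{composition} of $n$ is a sequence $\alpha=(\alpha_0,\ldots,\alpha_a)$ of non-negative integers with sum $n$. An \emph{$\alpha$-sequence} of shape $\rho$ is a sequence of bipartitions $T=(T^0,\ldots,T^a)$ with
\[
T^0=(\varnothing,(1^{\alpha_0})),\qquad |T^i|=|T^{i-1}|+\alpha_i,\qquad T^a=\rho.
\]
It is \emph{admissible} if every pair $(T^i,T^{i-1})$ is, and its defect is $\delta(T)=\sum_i\delta(T^i,T^{i-1})$. If $\delta(T)=0$, we call $T$ a \emph{semistandard bitableau} of content $\alpha$. The set of these is denoted by $\cT^\alpha(\rho)$. A \emph{standard} bitableau is a semistandard bitableau of content $(0,1,\ldots,1)$.
\end{definition}

We draw a semistandard bitableau by writing $0$ in the boxes of $T^0$ and $i$ in those of $T^i-T^{i-1}$, with the diagram of $\mu$ reflected. Entries increase strictly along rows, moving away from the centre, and weakly down columns.

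\subsection{The exotic nilpotent cone}
Let $V$ be a symplectic space of dimension $2n$, with form $\langle\,,\rangle$. The \emph{exotic nilpotent cone} $\fN$ consists of the pairs $(v,x)$ in which $v\in V$ and $x$ is a self-adjoint nilpotent endomorphism of $V$. The forms $\langle x^j\cdot,\cdot\rangle$ are then alternating, so the subspace $\C[x]v$ is isotropic.

\begin{theorem}[{\cite{Kat}, \cite[Lemma 2.5 and Section 6]{AH}}]\label{thm:orbits}
The orbits $\mO_\rho$ of $\Sp(V)$ on $\fN$ are indexed by $\rho\in\cQ_n$. They have connected stabilisers, and $\dim\mO_\rho=2n^2-2b(\rho)$. If $(v,x)\in\mO_\rho$, then $V$ is a direct sum of $x$-stable Lagrangian subspaces $U$ and $U^*$ with $v\in U$, such that $x$ has Jordan type $(\sigma_1,\sigma_3,\ldots)$ on $U$ and $(\sigma_2,\sigma_4,\ldots)$ on $U/\C[x]v$.
\end{theorem}

We write $\eType(v,x)=\rho$ for $(v,x)\in\mO_\rho$ and call $\rho$ the \emph{type} of the pair. As $(\C[x]v)^\perp/\C[x]v$ is the sum of $U/\C[x]v$ and its dual, $x$ has Jordan type
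\begin{equation}\label{eq:jordan}
\begin{array}{ll}
(\sigma_1,\sigma_1,\sigma_3,\sigma_3,\ldots)&\text{on }V,\\
(\sigma_2,\sigma_2,\sigma_4,\sigma_4,\ldots)&\text{on }(\C[x]v)^\perp/\C[x]v.
\end{array}
\end{equation}
If $W\subset v^\perp$ is isotropic and $x$-stable, then $(v,x)$ induces a pair on $W^\perp/W$. We denote its type by $\eType(W^\perp/W)$.

\subsection{Exotic Spaltenstein varieties}
For a composition $\alpha$ of $n$, let $\cF^\alpha$ be the variety of flags
\[
V=F^{-a}\supset F^{1-a}\supset\cdots\supset F^a\supset F^{a+1}=0
\]
such that $(F^i)^\perp=F^{1-i}$ and $\dim F^i/F^{i+1}=\alpha_i$ for $i\geq1$. Then $\dim F^0/F^1=2\alpha_0$. Every partial flag variety of $\Sp(V)$ has this form, and
\[
\dim\cF^\alpha=n^2-c(\alpha),\qquad\text{where}\quad c(\alpha)=\alpha_0^2+\sum_{i\geq1}\binom{\alpha_i}{2}.
\]

\begin{definition}
The \emph{exotic Spaltenstein variety} of $(v,x)\in\mO_\rho$ is
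\[
\cC^\alpha_{(v,x)}=\{F\in\cF^\alpha\mid v\in F^1,\ xF^i\subset F^{i+1}\text{ for all }i\}.
\]
A flag $F$ in it gives an $\alpha$-sequence $\Phi(F)=(\eType(F^{-i}/F^{i+1}))_{i=0}^a$ of shape $\rho$. The \emph{strata} are the locally closed subsets $\cC_T=\Phi^{-1}(T)$.
\end{definition}

The varieties of \cite{RS} are those with $\alpha_0=0$; the composition used there is $(\alpha_a,\ldots,\alpha_1)$. The exotic Springer fibre is the case $\alpha=(0,1,\ldots,1)$.

Let $\beta=(\beta_0,\ldots,\beta_{a'})$ be a second composition of $n$. The \emph{relative position} of $F\in\cF^\alpha$ and $G\in\cF^\beta$ is the matrix $M(F,G)$ with entries
\[
m_{ij}=\dim\frac{F^i\cap G^j}{F^{i+1}\cap G^j+F^i\cap G^{j+1}},\qquad |i|\leq a,\ |j|\leq a'.
\]
Let $\cM(\alpha,\beta)$ be the set of non-negative integer matrices of this size with $m_{ij}=m_{-i,-j}$, in which row $0$ has sum $2\alpha_0$, row $i>0$ has sum $\alpha_i$, and the column sums are given in the same way by $\beta$. The entry $m_{00}$ is then even. By the Bruhat decomposition, relative position identifies the orbits of $\Sp(V)$ on $\cF^\alpha\times\cF^\beta$ with $\cM(\alpha,\beta)$.

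For complete flags the matrices are signed permutations $w=w_1\ldots w_n$. Here $\bar\imath$ stands for $-i$, we put $w_{-l}=-w_l$, and the non-zero entries are $m_{w_l,l}=1$. This agrees with the convention of \cite{NRS2}.

\section{The Algorithm}\label{sec:algorithm}

\subsection{Insertion and reverse bumping}
We first recall the algorithms of \cite[Section 3]{NRS2}. For a bitableau $T$ with distinct entries, let $T_{<i}$ be the shape formed by its entries smaller than $i$. To \emph{place $i$ in row $r$}, where $r$ is addable for $T_{<i}$, is to write $i$ in the box that extends row $r$ of $T_{<i}$. This box was either empty or held a larger entry, which is displaced.

Starting from two empty bitableaux $T$ and $R$, do the following for $j=1,\ldots,n$.
\begin{enumerate}
\item If $w_j=i$ is unbarred, place $i$ in row $1$. If $w_j=\bar\imath$, place $i$ in the last addable row of $T_{<i}$.
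\item Whenever an entry $i'$ is displaced from row $s$, place it in the last addable row $r$ of $T_{<i'}$ with $r\leq s+1$.
\item When an empty box is filled, write $j$ in the same box of $R$.
\end{enumerate}
The output is a pair $(T(w),R(w))$ of standard bitableaux of the same shape.

If the addable rows of a bipartition are $r_0<r_1<\cdots<r_{l+1}$, then $r_0=1$, $r_1=2$, and the removable rows are $r_2-2,\ldots,r_{l+1}-2$. Write $+$ and $-$ for the arrival of an unbarred and a barred letter. Steps (1) and (2) amount to the matching
\begin{equation}\label{eq:matching}
r_0\leftrightarrow+,\qquad r_h\leftrightarrow r_{h+1}-2\quad(1\leq h\leq l),\qquad r_{l+1}\leftrightarrow-.
\end{equation}
Reading it in the other direction gives \emph{reverse bumping}, which starts at the box holding the largest entry of $R$. An entry $i$ of $T$ lifted from row $1$ leaves as $i$. An entry lifted from a row $r>1$ displaces the last entry of $T_{<i}$ in the first removable row $s\geq r-1$, and leaves as $\bar\imath$ if there is no such row. This recovers the signed permutation, which we denote by $\eRS(T,R)$.

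We shall use insertion in the form of a growth rule. Let $\rho^{i,j}$ be the shape formed by the entries at most $i$ after $j$ letters have been inserted, so that $\rho^{0,j}$ and $\rho^{i,0}$ are empty. Put
\begin{equation}\label{eq:square}
\kappa=\rho^{i-1,j-1},\qquad\rho'=\rho^{i-1,j},\qquad\rho''=\rho^{i,j-1},\qquad\rho=\rho^{i,j}.
\end{equation}
According as the $j$-th insertion introduces $i$, displaces it, or does neither, we have:
\begin{enumerate}[(G1)]
\item if $w_j=i$ or $w_j=\bar\imath$, then $\rho=\rho'+\one_r$, where $r$ is matched with $+$ or $-$ respectively;
\item if $\rho'=\rho''=\kappa+\one_s$, then $\rho=\rho'+\one_r$, where $r$ is matched with $s$;
\item otherwise $\rho$ is the entrywise maximum of $\rho'$ and $\rho''$.
\end{enumerate}
Here the matching is \eqref{eq:matching} for the bipartition $\rho'$.

\subsection{From matrices to bitableaux and back}
Let $M\in\cM(\alpha,\beta)$. Put $m_{ij}$ \emph{balls} in each cell $(i,j)$, and let $P$ be the set of all $2n$ balls. Choose a fixed-point-free involution $p\mapsto\bar p$ of $P$ that takes cell $(i,j)$ to cell $(-i,-j)$. Write $p<p'$ if both coordinates of $p'$ are strictly larger than those of $p$. A ball is \emph{positive} if both its coordinates are positive, or equivalently if $\bar p<p$.

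\begin{definition}[Standardisation]
Order the balls inside each cell so that the involution reverses the order. List all balls by increasing row, breaking ties by decreasing column and then by the order in the cell. Give them the \emph{row labels} $-n,\ldots,-1,1,\ldots,n$ in turn. Next list them by increasing column, breaking ties by decreasing row and then by the reverse of the order in the cell. This gives the \emph{column labels} in the same way. The signed permutation $\std(M)$ sends the column label of each ball to its row label.

For $T\in\cT^\alpha(\rho)$, the standard bitableau $\widehat T$ is obtained by renumbering the entries from $1$ to $n$ in increasing order, equal entries being taken by increasing row number.
\end{definition}

\begin{definition}[Merging]
For $1\leq l\leq n$, let $[l]_\alpha$ be the least $i$ with $l\leq\alpha_0+\cdots+\alpha_i$, and put $[-l]_\alpha=-[l]_\alpha$. The \emph{$\alpha$-merge} of a standard bitableau replaces each entry $l$ by $[l]_\alpha$. For a signed permutation $w$, let $\mat(w)\in\cM(\alpha,\beta)$ be the matrix whose $(i,j)$ entry counts the $l\in\{\pm1,\ldots,\pm n\}$ with $[w_l]_\alpha=i$ and $[l]_\beta=j$. For $T\in\cT^\alpha(\rho)$ and $R\in\cT^\beta(\rho)$, define
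\[
\eRSK(T,R)=\mat(\eRS(\widehat T,\widehat R)).
\]
\end{definition}

\begin{definition}[Chain invariants]\label{def:gamma}
An \emph{$r$-family} in $P$ consists of $\lfloor r/2\rfloor$ chains and, if $r$ is odd, one further chain of positive balls. The chains may be empty. They must be pairwise disjoint, and their union must contain no pair $\{p,\bar p\}$. Let $\gamma_r(M)$ be the largest number of balls in an $r$-family.
\end{definition}

For $i,j\geq0$, let $M^{i,j}$ be the submatrix of $M$ with rows $-i,\ldots,i$ and columns $-j,\ldots,j$.

\begin{example}
Take $\alpha=(1,2,2)$ and $\beta=(0,3,2)$. Let the non-zero entries of $M$ in the columns $j\geq0$ be $m_{1,1}=2$ and $m_{-2,1}=m_{0,2}=m_{2,2}=1$. Then $w=\std(M)=32\bar54\bar1$, and insertion gives
\[
T(w)=\left(\young(42,:3)\,,\young(1,5)\right),\qquad R(w)=\left(\young(41,:5)\,,\young(2,3)\right).
\]
After merging we obtain
\[
T=\left(\young(21,:1)\,,\young(0,2)\right),\qquad R=\left(\young(21,:2)\,,\young(1,1)\right).
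\]
The shape is $\rho=(2,1,1,1)$, whose partial sums are $2,3,4,5$. These are also the numbers $\gamma_1(M),\ldots,\gamma_4(M)$. For instance, a largest $4$-family consists of the chains $(-1,-1)<(1,1)<(2,2)$ and $(-2,1)<(0,2)$. The first chain is allowed because the cell $(1,1)$ holds two balls.
\end{example}

\subsection{The geometric correspondence}
We can now state the results.

\begin{theorem}\label{thm:components}
Let $(v,x)\in\mO_\rho$ and let $T$ be an $\alpha$-sequence of shape $\rho$. The stratum $\cC_T$ is non-empty if and only if $T$ is admissible. In that case it is irreducible, and
\[
\dim\cC_T=b(\rho)-c(\alpha)-\delta(T).
\]
In particular, the irreducible components of $\cC^\alpha_{(v,x)}$ of dimension $b(\rho)-c(\alpha)$ are the closures of the $\cC_T$ with $T\in\cT^\alpha(\rho)$, and all other components have smaller dimension.
\end{theorem}

For $\alpha_0=0$, the last sentence is \cite[Conjecture 2.19]{RS}.

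\begin{theorem}[Main Theorem]\label{thm:main}
Let $\alpha$ and $\beta$ be any compositions of $n$.
\begin{enumerate}
\item Let $(v,x)\in\mO_\rho$, $T\in\cT^\alpha(\rho)$ and $R\in\cT^\beta(\rho)$. For generic $(F,G)\in\cC_T\times\cC_R$ we have $M(F,G)=\eRSK(T,R)$.
\item The map $\eRSK$ is a bijection from $\bigsqcup_{\rho\in\cQ_n}\cT^\alpha(\rho)\times\cT^\beta(\rho)$ to $\cM(\alpha,\beta)$. Its inverse sends $M$ to the $\alpha$-merge of $T(w)$ and the $\beta$-merge of $R(w)$, where $w=\std(M)$.
\item If $M=\eRSK(T,R)$, then for all $i$, $j$ and $r$,
\[
T^i_1+\cdots+T^i_r=\gamma_r(M^{i,a'}),\qquad R^j_1+\cdots+R^j_r=\gamma_r(M^{a,j}).
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{NRS2} is part (1) for complete flags. Part (3) determines both bitableaux without any insertion. For a signed permutation $w$ whose bitableaux have shape $(\mu,\nu)$, it says for example that $\mu_1$ is the length of a longest increasing subsequence of unbarred letters. Likewise $\mu_1+\nu_1$ is the length of a longest increasing subsequence of $w_{-n}\ldots w_{-1}w_1\ldots w_n$ that contains no letter together with its negative.

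\begin{remark}
By Theorem \ref{thm:components}, every irreducible component of $\cC^\alpha_{(v,x)}$ is the closure of a single stratum, and the dimension of the variety is known in all cases. We do not determine which strata of positive defect give components. Some do (Example \ref{ex:RS}), while for complete flags none do \cite{NRS1}.
\end{remark}

\section{Isotropic Subspaces of the Kernel}\label{sec:subspaces}
Throughout this section $(v,x)\in\mO_\rho$, and $\rho'$ is a bipartition of $n-k$ with $k\geq0$. Let
\[
\cB^\rho_{\rho'}=\{W\subset\ker x\cap v^\perp\mid W\text{ isotropic},\ \dim W=k,\ \eType(W^\perp/W)=\rho'\}.
\]
The next theorem contains \cite[Conjecture 2.22]{RS}.

\begin{theorem}\label{thm:B}
The variety $\cB^\rho_{\rho'}$ is non-empty if and only if $(\rho,\rho')$ is admissible. In that case it is irreducible, and
\[
\dim\cB^\rho_{\rho'}=b(\rho)-b(\rho')-\binom k2-\delta(\rho,\rho').
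\]
\end{theorem}

The type $\rho'$ is governed by the position of $W$ with respect to two filtrations, one for each line of \eqref{eq:jordan}. Their terms do not form a single flag in general. The main point is that, once $\rho'$ is fixed, only one of the two terms matters at each level, and the terms that matter are nested.

\subsection{Preliminaries}
Let $\cO=\C[[t]]$. By a \emph{lattice} we mean a free $\cO$-module $\Lambda$ of finite rank with an alternating $\cO$-valued form $(\,,)$ whose radical has rank at most one. It is the orthogonal sum of its radical and of planes on which the form is $t^{\tau_i}$ times a unimodular form. The exponents make up a partition $\tau(\Lambda)$.

Suppose that $\Lambda$ is non-degenerate, with dual lattice $\Lambda^\vee$. Taking the coefficient of $t^{-1}$ in $(\,,)$ gives a symplectic form on $\Lambda^\vee/\Lambda$. Multiplication by $t$ is self-adjoint for this form, and its Jordan type is $\tau(\Lambda)$ with each part repeated twice.

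\begin{definition}
A \emph{presentation} is a lattice $\tL=L\oplus\cO z$ in which $L$ is non-degenerate, say of rank $2N$. Let $\hat v\in L^\vee$ be the vector with $(\hat v,y)=(z,y)$ for all $y\in L$. The pair \emph{presented} by $\tL$ is $(\hat v+L,t)$ on the symplectic space $L^\vee/L$.
\end{definition}

Every $(v,x)\in\fN$ has a presentation. Take $L=V\otimes\cO$ and
\begin{equation}\label{eq:canonical}
(y,y')=\langle(t-x)y,y'\rangle,\qquad(z,y)=\langle v,y\rangle.
\end{equation}
The required isomorphism $V\to L^\vee/L$ is $y\mapsto(t-x)^{-1}y$.

\begin{lemma}\label{lem:pfaffian}
Let $\tL$ present a pair of type $\rho$. Then $\tau(L)=(\sigma_1,\sigma_3,\ldots)$ and $\tau(\tL)=(\sigma_2,\sigma_4,\ldots)$. For $0\leq r\leq2N$, the sum $\rho_{r+1}+\rho_{r+2}+\cdots$ is the least valuation of a Pfaffian obtained by deleting $r$ rows, and the same $r$ columns, from a Gram matrix of $L$ (if $r$ is even) or of $\tL$ (if $r$ is odd).
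\end{lemma}
\begin{proof}
Sending $z$ to $\hat v$ identifies the quotient of $\tL$ by its radical with $L+\cO\hat v$. The dual of this lattice, modulo the lattice itself, is $(\C[x]v)^\perp/\C[x]v$. So the first statement follows from \eqref{eq:jordan}.

The principal Pfaffians of size $2m$ are the coordinates of the $m$-th exterior power of the form, up to a scalar. The ideal they generate is therefore independent of the basis. In a basis adapted to the decomposition into planes, its valuation is the sum of the $m$ smallest exponents. This sum is $\sigma_{r+1}+\sigma_{r+3}+\cdots=\rho_{r+1}+\rho_{r+2}+\cdots$.
\end{proof}

Applying the lemma to \eqref{eq:canonical} shows that $\rho_1+\cdots+\rho_r$ is a lower semicontinuous function on $\fN$.

For a lattice $\Lambda$ and $j\geq1$, put $\Lambda_j=\{y\in\Lambda\mid(y,\Lambda)\subset t^j\cO\}$. Let $K_j(\Lambda)$ be the image of $\Lambda_j$ in $\Lambda/t\Lambda$. Reducing $t^{-j}(\,,)$ on $\Lambda_j$ modulo $t$ gives an alternating form $\omega_j$ on $K_j(\Lambda)$. This space is spanned by the images of the radical of $\Lambda$ and of the planes with $\tau_i\geq j$. Hence the radical of $\omega_j$ is $K_{j+1}(\Lambda)$.

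For a space $Y$ with an alternating form, let $\iota(Y)$ be the common dimension of its maximal isotropic subspaces. Thus $\iota(Y)=\dim Y-\frac12\rk$, where $\rk$ is the rank of the form. For a subspace of $K_j(\Lambda)$ written as $W\cap K_j(\Lambda)$, the form is always $\omega_j$.

Given a subspace $W\subset\Lambda/t\Lambda$, let $\Lambda^W$ be $t^{-1}$ times its preimage in $\Lambda$. The form on $\Lambda^W$ is $\cO$-valued exactly when $W$ is an isotropic subspace of $K_1(\Lambda)$.

\begin{lemma}\label{lem:modify}
Let $W\subset K_1(\Lambda)$ be isotropic of dimension $k$, and put $\tau=\tau(\Lambda)$ and $\tau'=\tau(\Lambda^W)$. Then $0\leq\tau_i-\tau'_i\leq2$ for all $i$, and for all $j\geq0$,
\[
\sum_i\bigl(\min(\tau_i,j)-\min(\tau_i',j)\bigr)=k-\iota(W\cap K_{j+1}(\Lambda)).
\]
\end{lemma}
\begin{proof}
Dividing by the radical leaves $\tau$ and $\tau'$ unchanged. It lowers $k$ and $\iota(W\cap K_{j+1}(\Lambda))$ by the same amount. So we may assume that $\Lambda$ is non-degenerate.

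Let $V=\Lambda^\vee/\Lambda$ and $x=t$. The space $x^jV$ has the symplectic form $\varpi(x^jy,y')=\langle y,y'\rangle$. Multiplication by $t^{-1}$ identifies $K_{j+1}(\Lambda)$ with $\ker x\cap x^jV$, and $\omega_{j+1}$ with the restriction of $\varpi$. It also gives $(\Lambda^W)^\vee/\Lambda^W=W^\perp/W$. We reach $W^\perp/W$ from $V$ by passing to a submodule containing $xV$, and then dividing by a submodule killed by $x$. Each step lowers every part of the Jordan type by $0$ or $1$, which proves the inequalities.

The rank of $x^j$ on $W^\perp/W$ is the rank of $\varpi$ on $x^j(W^\perp)$. The $\varpi$-orthogonal of this subspace is $W\cap x^jV$. In a symplectic space of dimension $2m$, the form on the orthogonal of a subspace $Y$ has rank $2m-2\iota(Y)$. Therefore
\[
\sum_i\bigl((\tau_i-j)_+-(\tau_i'-j)_+\bigr)=\iota(W\cap K_{j+1}(\Lambda)).
\]
Subtract this from the case $j=0$, in which the right side is $k$.
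\end{proof}

Fix a presentation $\tL$ of $(v,x)$. We regard $K_j(L)$ and $K_j(\tL)$ as subspaces of $\tL/t\tL$.

\begin{lemma}\label{lem:hyperplane}
One of $K_j(L)$ and $K_j(\tL)$ has dimension $\eta_j$ and is a hyperplane in the other, and the two forms agree on it. The larger space is $K_j(L)$ exactly when $\eta_j$ is odd.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pfaffian}, the dimensions are $2\lceil\eta_j/2\rceil$ and $2\lfloor\eta_j/2\rfloor+1$ respectively. Let $J=L_j\cap\tL_j$. Pairing with $z$ embeds $L_j/J$ in $\cO/t^j\cO$, and the coefficient of $z$ embeds $\tL_j/J$ in $\cO$. Both quotients are therefore cyclic, so the image of $J$ has codimension at most one in each of $K_j(L)$ and $K_j(\tL)$. As their dimensions differ, this image is the smaller of them. On it both forms can be computed from lifts to $J$.
\end{proof}

Denote the two spaces by $E_j\subset E_j^+$. The radicals of $E_j$ and $E_j^+$ are $E_{j+1}$ and $E_{j+1}^+$, in one order or the other. Multiplication by $t^{-1}$ identifies $E_1=K_1(L)\cap K_1(\tL)$ with $\ker x\cap v^\perp$, compatibly with the forms. If $W\subset E_1$ is isotropic, then $\tL^W=L^W\oplus\cO z$ presents the induced pair on $W^\perp/W$.

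For such a $W$ of dimension $k$, with $\eType(W^\perp/W)=\rho'$, put
\[
p_j=\iota(W\cap E_j^+),\qquad\theta_j=p_j-\iota(W\cap E_j)\in\{0,1\}.
\]
Thus $p_1=k$ and $\theta_1=0$. Apply Lemma \ref{lem:modify} to $L$ and to $\tL$. Adding and subtracting the two identities gives
\begin{align}
\sum_{l\leq j}(\eta_l-\eta'_l)&=2k-2p_{j+1}+\theta_{j+1},\label{eq:sum}\\
\sum_r(-1)^r\bigl(\min(\sigma_r,j)-\min(\sigma'_r,j)\bigr)&=(-1)^{\eta_{j+1}+1}\theta_{j+1}.\label{eq:diff}
\end{align}
By \eqref{eq:sum}, the numbers $p_j,\theta_j$ determine $\rho'$ and are determined by it.

\subsection{Irreducibility}
In this subsection and the next, assume that $\cB=\cB^\rho_{\rho'}$ is non-empty. The numbers $p_j$ and $\theta_j$ are constant on $\cB$. Define
\[
H_j=\begin{cases}E_j&\text{if }\theta_j=0,\\E_j^+&\text{if }\theta_j=1.\end{cases}
\]
Then $\iota(W\cap H_j)=p_j$ for $W\in\cB$. Let $H_j^\circ$ be the radical of $H_j$.

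\begin{lemma}\label{lem:nested}
The space $H_{j+1}$ lies in $H_j^\circ$, with codimension $\epsilon_j\in\{0,1\}$. If $\theta_{j+1}=1$, then $\epsilon_j=0$.
\end{lemma}
\begin{proof}
Since $H_j^\circ$ is $E_{j+1}$ or $E_{j+1}^+$, this is clear when $\theta_{j+1}=0$. Suppose that $\theta_{j+1}=1$. Take $W\in\cB$, and a vector $f\in W\cap E_{j+1}^+$ outside $E_{j+1}$. We must show that $H_j$ is the one of $E_j$ and $E_j^+$ whose radical is $E_{j+1}^+$.

Suppose that $E_j^+$ has radical $E_{j+1}^+$. Then $f\notin E_j$, since otherwise $f$ would lie in the radical $E_{j+1}$ of $E_j$. Adjoining $f$ to a maximal isotropic subspace of $W\cap E_j$ shows that $\theta_j=1$.

Suppose instead that $E_j$ has radical $E_{j+1}^+$. Then $f$ is orthogonal to $E_j$ but not to $E_j^+$, so its orthogonal in $E_j^+$ is $E_j$. A maximal isotropic subspace of $W\cap E_j^+$ containing $f$ therefore lies in $E_j$, and $\theta_j=0$.
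\end{proof}

We shall use the notation
\begin{gather*}
h_j=\dim H_j=\eta_j+\theta_j,\qquad2g_j=\dim H_j/H_j^\circ,\\
d_j=p_j-p_{j+1},\qquad y_j=\eta_{j+1}-\eta_j'.
\end{gather*}
For $j>\sigma_1$ we have $E_j=0$, and $E_j^+$ is a fixed line. So for such $j$ the space $H_j$ is constant, $p_j=h_j\leq1$ and $d_j=g_j=0$. From \eqref{eq:sum} and the equality $2g_j=h_j-h_{j+1}-\epsilon_j$ we get
\begin{equation}\label{eq:relations}
h_j-2d_j=\eta'_j+\theta_{j+1},\qquad2(d_j-g_j)=y_j+\epsilon_j.
\end{equation}
In particular $\epsilon_j$ is the parity of $y_j$, and $y_j$ is even whenever $\theta_{j+1}=1$.

\begin{proposition}\label{prop:irreducible}
The variety $\cB$ is irreducible.
\end{proposition}
\begin{proof}
Choose a maximal isotropic subspace $U_j\subset H_j$ for each $j$. These choices form a finite product of Lagrangian Grassmannians. By Lemma \ref{lem:nested}, every choice is a flag:
\[
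U_j\supset H_j^\circ\supset H_{j+1}\supset U_{j+1}.
\]
Let $Y'$ be the variety of pairs $(W,U_\bullet)$ such that $W\subset U_1$ and $\dim W\cap U_j=p_j$ for all $j$. For each $W\in\cB$, we obtain such a pair by extending a maximal isotropic subspace of $W\cap H_j$ to $U_j$. Hence $Y'$ is non-empty. It is a locally trivial bundle over the product of Lagrangian Grassmannians, and its fibre is an orbit of a parabolic subgroup on a Grassmannian. So $Y'$ is irreducible.

At every point of $Y'$, the subspace $W\subset E_1$ is isotropic and satisfies
\[
\iota(W\cap E_j^+)\geq p_j,\qquad\iota(W\cap E_j)\geq p_j-\theta_j.
\]
The left sides are upper semicontinuous in $W$, and $W\in\cB$ exactly when equality holds throughout. So the pairs with $W\in\cB$ form an open subset $Y$ of $Y'$, and $Y$ maps onto $\cB$.
\end{proof}

\subsection{Dimension}
Put
\[
\delta_j=\begin{cases}(y_j/2)_+-\theta_{j+1}y_j/2&\text{if $y_j$ is even},\\0&\text{if $y_j$ is odd}.\end{cases}
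\]

\begin{proposition}\label{prop:dimension}
We have $\dim\cB=b(\rho)-b(\rho')-\binom k2-\sum_j\delta_j$.
\end{proposition}
\begin{proof}
Write $\Delta(m)=m(m+1)/2$ for any integer $m$. For $m\geq0$ this is the dimension of the Lagrangian Grassmannian of $\C^{2m}$. Since $\dim U_j=h_j-g_j$, the variety $Y$ above has dimension
\[
\dim Y=\sum_j\bigl(\Delta(g_j)+d_j(h_j-g_j-p_j)\bigr).
\]
At a generic point of $Y$, the image of $W\cap U_j$ in $U_j/U_{j+1}$ is a generic subspace of dimension $d_j$. The subspaces $H_j^\circ$ and $H_{j+1}$ contain $U_{j+1}$, and have codimensions $g_j$ and $g_j+\epsilon_j$ in $U_j$. Therefore
\begin{align*}
\dim W\cap H_j^\circ&=p_{j+1}+(d_j-g_j)_+,\\
\dim W\cap H_{j+1}&=p_{j+1}+s_{j+1},\qquad\text{where }s_{j+1}=(d_j-g_j-\epsilon_j)_+.
\end{align*}
With $s_1=0$, it follows that the form on $W\cap H_j$ has rank $2s_j$.

Consider the fibre of $Y\to\cB$ over this $W$. To choose $U_j$, we first choose the maximal isotropic subspace $W\cap U_j$ of $W\cap H_j$, which takes $\Delta(s_j)$ parameters. Its image in $H_j/H_j^\circ$ has dimension $\min(d_j,g_j)$. Extending this image to a Lagrangian subspace takes $\Delta((g_j-d_j)_+)$ further parameters. Hence $\dim\cB$ is the sum over $j$ of
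\[
\Delta(g_j)+d_j(h_j-g_j-p_j)-\Delta((g_j-d_j)_+)-\Delta((d_j-g_j-\epsilon_j)_+).
\]
Since $\Delta(-m-1)=\Delta(m)$, the two subtracted terms add up to $\Delta(g_j-d_j)+(1-\epsilon_j)(d_j-g_j)_+$. The displayed expression is therefore equal to
\[
d_j(h_j-d_j)-\binom{p_j}{2}+\binom{p_{j+1}}{2}-(1-\epsilon_j)(d_j-g_j)_+.
\]
The binomial terms sum to $-\binom k2$. By \eqref{eq:relations}, the last term is $-(y_j/2)_+$ for even $y_j$, and $0$ for odd $y_j$. Also
\[
d_j(h_j-d_j)=q(h_j)-q(h_j-2d_j)=q(\eta_j+\theta_j)-q(\eta_j'+\theta_{j+1}).
\]
Now use \eqref{eq:b}, the identity $q(m+1)-q(m)=\lceil m/2\rceil$, and $\theta_1=0$. We obtain
\[
\sum_jd_j(h_j-d_j)=b(\rho)-b(\rho')+\sum_j\theta_{j+1}\bigl(\lceil\eta_{j+1}/2\rceil-\lceil\eta_j'/2\rceil\bigr).
\]
The last summand is $\theta_{j+1}y_j/2$, because $y_j$ is even when $\theta_{j+1}=1$.
\end{proof}

\begin{proposition}\label{prop:defect}
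The pair $(\rho,\rho')$ is admissible, and $\sum_j\delta_j=\delta(\rho,\rho')$.
\end{proposition}
\begin{proof}
Let $e=\rho-\rho'$. By Lemma \ref{lem:modify}, $e_r+e_{r+1}=\sigma_r-\sigma_r'$ lies in $\{0,1,2\}$. For $j\geq1$, put $m_j=\max(\eta_{j+1},\eta'_j)$ and
\[
I_j=\{r\mid m_j-|y_j|<r\leq m_j\}.
\]
If $y_j>0$, then $I_j$ is the set of rows with $\sigma_r=j+1$ and $\sigma'_r=j-1$. If $y_j<0$, it is the set of rows with $\sigma_r=\sigma_r'=j$. So the intervals $I_j$ are disjoint, and together they contain every $r$ with $\sigma_r>0$ and $e_r+e_{r+1}\neq1$.

Consider the difference of minima in \eqref{eq:diff}. It equals $0$ for $r\leq\eta'_j$, it equals $1$ for $\eta_j'<r\leq\eta_{j+1}$, and it equals $e_r+e_{r+1}$ for $r>m_j$. Let $\chi_j$ be $1$ if $y_j$ is positive and odd, and $0$ otherwise. Then \eqref{eq:diff} becomes
\[
(-1)^{m_j+1}(e_{m_j+1}-\chi_j)=(-1)^{\eta_{j+1}+1}\theta_{j+1}.
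\]
If $\theta_{j+1}=1$, then $y_j$ is even and $m_j\equiv\eta_{j+1}$ modulo $2$. In all cases, therefore, $e_{m_j+1}=\chi_j+\theta_{j+1}$. As $e_r+e_{r+1}$ is known on $I_j$, this determines $e$ on $I_j\cup\{m_j+1\}$:
\[
\begin{array}{l|c|c}
\text{Case}&\text{Values of }e&\delta_j\\\hline
y_j>0\text{ even},\ \theta_{j+1}=0&0,2,0,\ldots,2,0&y_j/2\\
y_j>0,\text{ all other cases}&1,1,\ldots,1&0\\
y_j\leq0,\ \theta_{j+1}=1&1,-1,1,\ldots,-1,1&-y_j/2\\
y_j\leq0,\ \theta_{j+1}=0&0,0,\ldots,0&0
\end{array}
\]
Thus $I_j$ contains exactly $\delta_j$ exceptional rows. For each such row $r$ we also have $r-1\in I_j$. Hence $\sigma_{r-1}=\sigma_r$, that is, $\rho_{r-1}=\rho_{r+1}$, and the conditions of Definition \ref{def:admissible} hold at $r$.

It remains to exclude exceptional rows outside the $I_j$. Suppose that $r$ is the last such row. Then $\sigma_r>0$, since $\sigma_r=0$ would force $e_r=0$. So $e_r+e_{r+1}=1$, and $r+1$ is exceptional too. By the choice of $r$, the row $r+1$ lies in some $I_j$. But then $r\in I_j$, a contradiction.
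\end{proof}

\subsection{Existence}
Take $N$ large. Consider a $\C((t))$-space with basis $f_1,\ldots,f_{2N+1}$ and the alternating form given by $(f_r,f_{r+1})=1$ and $(f_r,f_s)=0$ for $|r-s|>1$. Let $\xi$ be a sequence of integers, zero from the index $2N$ onwards, with $\xi_r+\xi_{r+1}\geq0$ for all $r$. Let $L(\xi)$ be the $\cO$-span of the vectors $t^{\xi_r}f_r$ with $r\leq2N$. Then $\tL(\xi)=L(\xi)\oplus\cO f_{2N+1}$ is a presentation.

\begin{lemma}\label{lem:tridiagonal}
Let $\rho$ be a bipartition, and let $A\subset\{2,3,\ldots\}$ be a finite set with no two consecutive elements. Assume that every $r\in A$ satisfies $\rho_{r-1}=\rho_{r+1}$, and that $\rho_{r-2}>\rho_r$ whenever $r\in A$, $r>2$ and $r-2\notin A$. Put
\[
\xi=\rho+\sum_{r\in A}(\one_r-\one_{r-1}).
\]
Then $\tL(\xi)$ presents a pair of type $\rho$. In particular, so does $\tL(\rho)$.
\end{lemma}
\begin{proof}
We have $\xi_r+\xi_{r+1}\geq\sigma_r$ unless $r+2\in A$ and $r\notin A$. In that case $\xi_r+\xi_{r+1}=\sigma_r-1\geq0$. So $\tL(\xi)$ is defined.

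Delete the indices $o_1<\cdots<o_r$ as in Lemma \ref{lem:pfaffian}. The resulting Pfaffian is non-zero exactly when $o_l\equiv l$ modulo $2$ for all $l$, and its valuation is then $|\rho|-\sum_l\xi_{o_l}$. We must show that the largest value of $\sum_l\xi_{o_l}$ is $\rho_1+\cdots+\rho_r$.

We always have $\rho_{o_l}\leq\rho_l$. So $\xi_{o_l}\leq\rho_l$ unless $o_l\in A$ and $\rho_{o_l}=\rho_l$, in which case $\xi_{o_l}=\rho_l+1$. In that case the hypothesis forces $l,l+2,\ldots,o_l$ to lie in $A$. Then $l\geq2$ and $o_{l-1}+1\in A$, so $\xi_{o_{l-1}}\leq\rho_{l-1}-1$. Every excess is thus cancelled by the preceding term, which proves the upper bound.

If $r+1\notin A$, the choice $o_l=l$ attains the bound. If $r+1\in A$, keep $o_l=l$ for $l<r$, and let $o_r$ be the first of $r+2,r+4,\ldots$ with $o_r+1\notin A$. Then $\xi_{o_r}=\rho_{o_r}=\rho_r$, and the bound is again attained.
\end{proof}

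\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:irreducible}--\ref{prop:defect}, we need only show that $\cB^\rho_{\rho'}$ is non-empty when $(\rho,\rho')$ is admissible. Let $A=\{r\mid e_r=-1\}$ and $A'=\{r\mid e_r=2\}$. We check that $(\rho,A)$ and $(\rho',A')$ satisfy the hypotheses of Lemma \ref{lem:tridiagonal}.

Admissibility shows that neither set has consecutive elements, and gives $\rho_{r-1}=\rho_{r+1}$ and $\rho'_{r-1}=\rho'_{r+1}$ at every exceptional row. Let $r>2$. If $r\in A$ and $r-2\notin A$, then
\[
\rho_{r-2}\geq\rho'_{r-2}\geq\rho_r'=\rho_r+1.
\]
If $r\in A'$ and $r-2\notin A'$, then
\[
\rho'_{r-2}\geq\rho_{r-2}-1\geq\rho_r-1=\rho'_r+1.
\]

The lemma now gives sequences $\xi$ and $\xi'$ such that $\tL(\xi)$ and $\tL(\xi')$ present pairs of types $\rho$ and $\rho'$. The entries of $\xi-\xi'$ at $(r-1,r)$ are $(0,0)$ for $r\in A$ and $(1,1)$ for $r\in A'$. Elsewhere they agree with $e$. So all entries are $0$ or $1$, and $\tL(\xi')=\tL(\xi)^W$ for a coordinate subspace $W$ of $L(\xi)/tL(\xi)$. Since the form on $\tL(\xi')$ is $\cO$-valued, $W$ is an isotropic subspace of $E_1$. It is a point of $\cB^\rho_{\rho'}$.
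\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
We use induction on $a$. If $a=0$, then $\rho=(\varnothing,(1^n))$ and $(v,x)=(0,0)$. The stratum is a point, and $b(\rho)=n^2=c(\alpha)$.

Let $a\geq1$, and put $\rho'=T^{a-1}$ and $T'=(T^0,\ldots,T^{a-1})$. The map $F\mapsto F^a$ sends $\cC_T$ to $\cB^\rho_{\rho'}$. Its fibre over $W$ is the stratum $\cC_{T'}$ for the induced pair on $W^\perp/W$. Theorem \ref{thm:B} and induction give the criterion for non-emptiness and the dimension.

For irreducibility, fix a pair $(v',x')$ of type $\rho'$ on a space $V'$. Let $\widehat\cB$ consist of the pairs $(W,\phi)$, where $W\in\cB^\rho_{\rho'}$ and $\phi\colon V'\to W^\perp/W$ is a symplectic isomorphism carrying $(v',x')$ to the induced pair. This is a principal bundle over $\cB^\rho_{\rho'}$ for the stabiliser of $(v',x')$, which is connected. So $\widehat\cB$ is irreducible. Transporting flags by $\phi$ gives a surjection $\widehat\cB\times\cC_{T'}\to\cC_T$, so $\cC_T$ is irreducible. The last assertion follows because there are finitely many strata.
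\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Setup}
Consider the Steinberg variety
\[
\fZ=\{(F,G,v,x)\mid(v,x)\in\fN,\ F\in\cC^\alpha_{(v,x)},\ G\in\cC^\beta_{(v,x)}\}.
\]
Let $\fZ_M$ be the subset on which $M(F,G)=M$. Let $\fZ_{T,R}$ be the subset on which $\Phi(F)=T$ and $\Phi(G)=R$.

If $M(F,G)=M$, then $V$ has a basis $(v_p)_{p\in P}$, indexed by the balls of $M$, with the following properties. The space $F^i$ is spanned by the balls in rows at least $i$, and $G^j$ by the balls in columns at least $j$. Moreover $\langle v_p,v_{\bar p}\rangle=\pm1$, and all other pairings vanish.

The fibre of $\fZ_M$ over $(F,G)$ is a vector space $\bE_M$. It consists of the pairs $(v,x)$ such that $v$ is a combination of positive balls and each $xv_p$ is a combination of the $v_{p'}$ with $p'>p$. Since $\langle x\cdot,\cdot\rangle$ is alternating, it has the linear coordinates
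\begin{equation}\label{eq:coordinates}
\begin{array}{ll}
\langle xv_p,v_{p'}\rangle&\text{for unordered pairs $p\neq p'$ with }p<\overline{p'},\\
\langle v,v_p\rangle&\text{for }p<\bar p.
\end{array}
\end{equation}
Let $\rho(M)$ be the type of a generic element of $\bE_M$.

\begin{proposition}\label{prop:steinberg}
There is a bijection $M\mapsto(T_M,R_M)$ from $\cM(\alpha,\beta)$ to $\bigsqcup_\rho\cT^\alpha(\rho)\times\cT^\beta(\rho)$ such that $\fZ_M$ and $\fZ_{T_M,R_M}$ have a common dense open subset. A generic pair of flags in $\cC_{T_M}\times\cC_{R_M}$ has relative position $M$. Moreover
\[
T_M^i=\rho(M^{i,a'}),\qquad R_M^j=\rho(M^{a,j}).
\]
\end{proposition}
\begin{proof}
The conormal space at $(F,G)$ to its orbit consists of the $y\in\mathfrak{sp}(V)$ with $yF^i\subset F^{i+1}$ and $yG^j\subset G^{j+1}$ for all $i,j$. The form $\langle y\cdot,\cdot\rangle$ is symmetric. So this space has coordinates indexed by the unordered pairs with $p<\overline{p'}$, where now $p=p'$ is allowed. By \eqref{eq:coordinates} it has the same dimension as $\bE_M$. Hence $\fZ_M$ is irreducible of dimension $D=\dim\cF^\alpha+\dim\cF^\beta$.

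A non-empty $\fZ_{T,R}$ is the $\Sp(V)$-saturation of $\cC_T\times\cC_R$, taken over one point of $\mO_\rho$. By Theorems \ref{thm:orbits} and \ref{thm:components}, it is irreducible of dimension
\[
2n^2-c(\alpha)-c(\beta)-\delta(T)-\delta(R)=D-\delta(T)-\delta(R).
\]
Comparing the pieces of dimension $D$ in the two decompositions gives the bijection.

The common open subset can be taken to be $\Sp(V)$-stable. It then meets both $\cC_{T_M}\times\cC_{R_M}$ and $\bE_M$ in dense open subsets. This gives the second assertion, and shows that $\Phi(F)=T_M$ for generic $(v,x)\in\bE_M$. Passing to the induced pair on $F^{-i}/F^{i+1}$ is the map $\bE_M\to\bE_{M^{i,a'}}$ that forgets some of the coordinates \eqref{eq:coordinates}. It is surjective, so $T^i_M=\rho(M^{i,a'})$. The same argument applies to $R_M$.
\end{proof}

\subsection{The generic type}

\begin{proposition}\label{prop:greene}
If $\rho=\rho(M)$, then $\rho_1+\cdots+\rho_r=\gamma_r(M)$ for all $r$.
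\end{proposition}
\begin{proof}
Both sides equal $n$ for $r\geq2n$, so let $r\leq2n$. Use the presentation \eqref{eq:canonical}, with the basis formed by the $v_p$ and $z$. The non-zero entries of its Gram matrix are the edges of a graph on $P\cup\{z\}$. The \emph{mirror edges} $\{p,\bar p\}$ carry $\pm t$. The other edges are $\{p,p'\}$ for $p\neq p'$ with $p<\overline{p'}$, and $\{z,p\}$ for $p<\bar p$. Up to sign they carry the independent coordinates \eqref{eq:coordinates}.

A principal Pfaffian is a signed sum over the perfect matchings of a set of vertices. Distinct matchings of that set give distinct monomials in the coordinates, so there is no cancellation. By Lemma \ref{lem:pfaffian}, $n-(\rho_1+\cdots+\rho_r)$ is therefore the least number of mirror edges in a matching that misses exactly $r$ vertices. Here the vertex set is $P$ for even $r$, and $P\cup\{z\}$ for odd $r$.

Superimpose such a matching on the set of all mirror edges, and discard the mirror edges that occur twice. What remains is a union of alternating paths and cycles. Along any of them, the balls occur in the order
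\[
\bar p_1,\ p_1,\ \bar p_2,\ p_2,\ \ldots,\ \bar p_l,\ p_l,
\]
and the edge $\{p_h,\bar p_{h+1}\}$ says that $p_h<p_{h+1}$. So there are no cycles, and each path gives a chain. If $z$ is matched, one path starts at $z$, and its chain consists of positive balls. The number of other paths is $\lfloor r/2\rfloor$. We obtain an $r$-family whose size is $n$ minus the number of mirror edges in the matching.

Reversing the construction, every $r$-family whose $\lfloor r/2\rfloor$ unrestricted chains are non-empty arises in this way. Some family of largest size has this property. Indeed, if a largest family has an empty unrestricted chain, then it already has $n\geq\lfloor r/2\rfloor$ balls. We can then fill that chain with a ball from the positive chain or from a chain of length at least two.
\end{proof}

\subsection{The local rule}
The next proposition recovers the main theorem of \cite{NRS2}. Theorem \ref{thm:B} allows us to replace the case analysis of that paper by one inequality.

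\begin{proposition}\label{prop:local}
If $M$ is the matrix of a signed permutation $w$, then $(T_M,R_M)=(T(w),R(w))$.
\end{proposition}
\begin{proof}
Put $\rho^{i,j}=\rho(M^{i,j})$, and use the notation \eqref{eq:square}. It suffices to show that this array obeys (G1)--(G3). Apply Proposition \ref{prop:steinberg} to the submatrices of $M$. It shows that each step from $\kappa$ to $\rho'$ or $\rho''$, and from these to $\rho$, adds one box or nothing. Counting balls gives
\[
|\rho|-|\rho'|-|\rho''|+|\kappa|=m_{ij}+m_{-i,j}.
\]
If the right side is $1$, then $\kappa=\rho'=\rho''\neq\rho$. Suppose that $\rho'\neq\rho''$, or that $\rho'=\rho''=\rho$. Then the right side is $0$, and $\rho$ and $\kappa$ are the entrywise maximum and minimum of $\rho'$ and $\rho''$. This is (G3).

In the remaining case $\rho'=\rho''=\rho-\one_r$ for some $r$. The \emph{outcome} of the square is defined to be $+$ if $m_{ij}=1$, and $-$ if $m_{-i,j}=1$. Otherwise it is the row $s$ with $\kappa=\rho'-\one_s$.

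\emph{Step 1: the outcome depends only on $\rho'$ and $r$.} Take a generic point of the piece $\fZ_{M^{i,j}}$ of the Steinberg variety for $M^{i,j}$, and consider the lines $W=F^i$ and $X=G^j$. In the basis of balls we see that the outcome is $+$ exactly when $W=X$, and $-$ exactly when $\langle W,X\rangle\neq0$. In the other cases $(W+X)^\perp/(W+X)$ has the balls of $M^{i-1,j-1}$ as a basis, so its type is $\kappa$.

By Proposition \ref{prop:steinberg}, the two flags are generic in a product of two strata. This product maps onto $\cB^\rho_{\rho'}\times\cB^\rho_{\rho'}$, which is irreducible. So the outcome is that of a generic pair $(W,X)$ in the latter variety. Denote it by $\psi(r)$.

\emph{Step 2: for fixed $\rho'$, the map $\psi$ is injective on addable rows.} Extend one standard bitableau of shape $\rho'$ by a box in two different rows, to obtain $T_1$ and $T_2$. By Proposition \ref{prop:steinberg}, the pairs $(T_1,T_1)$ and $(T_2,T_2)$ come from two different signed permutations. In particular, $\psi$ is defined on both rows. The two arrays agree along the last row and column, except at the outer corner.

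In every square, the triple $(\rho,\rho',\rho'')$ determines $\kappa$, $m_{ij}$ and $m_{-i,j}$. If $\psi$ took the same value on the two rows, these data would agree in the corner square. Working inwards, they would then agree in all squares, and the two permutations would be equal. Hence $\psi$ is injective. There are two more addable rows than removable rows, so $\psi$ is a bijection onto the set of outcomes.

\emph{Step 3: the bijection is \eqref{eq:matching}.} By Theorem \ref{thm:B}, $\dim\cB^\rho_{\rho'}=r-1$. So $\psi(r)=+$ exactly when $r=1$. Suppose that $\psi(r)$ is a row $s$. Then $(W,X)\mapsto W+X$ maps a dense open subset of $\cB^\rho_{\rho'}\times\cB^\rho_{\rho'}$ to $\cB^\rho_\kappa$, with fibres of dimension at most $2$. Theorem \ref{thm:B} gives
\[
2(r-1)-2\leq\dim\cB^\rho_\kappa\leq(r-1)+(s-1)-1,
\]
so that $s\geq r-1$.

List the addable rows as $r_0<\cdots<r_{l+1}$. Give the index $h$ to the removable row $r_{h+1}-2$ for $1\leq h\leq l$, and the index $l+1$ to the outcome $-$. The inequality says that $\psi(r_h)$ has index at least $h$, for $1\leq h\leq l+1$. A permutation of $\{1,\ldots,l+1\}$ that decreases no element is the identity. So $\psi$ is the matching \eqref{eq:matching}, and (G1) and (G2) hold.
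\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:refine}
Let $T\in\cT^\alpha(\rho)$, and let $\cX_T$ be the variety of complete symplectic flags that refine a flag of $\cC_T$. Then $\cX_T$ is irreducible, and it has a dense open subset in common with the stratum $\cC_{\widehat T}$ of the exotic Springer fibre.
\end{lemma}
\begin{proof}
The variety $\cX_T$ lies in the exotic Springer fibre. It is a bundle over $\cC_T$ whose fibre is a product of flag varieties, of total dimension $c(\alpha)$. So it is irreducible of dimension $b(\rho)$. By Theorem \ref{thm:components}, it shares a dense open subset with $\cC_S$ for a standard bitableau $S$, and the $\alpha$-merge of $S$ is $T$.

By Lemma \ref{lem:tridiagonal}, we may take $\tL(\rho)$ as a presentation of $(v,x)$. The isotropic subspaces $L(\widehat T^l)/L(\rho)$, for $0\leq l\leq n$, define a complete flag on which $\Phi$ takes the value $\widehat T$. This flag lies in $\cX_T$. Indeed, $tL(T^{i-1})\subset L(T^i)$ for all $i\geq1$, and $\tL(T^0)$ presents the zero pair.

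By semicontinuity, every partial sum of $S^l$ is at least the corresponding partial sum of $\widehat T^l$. Put $i=[l]_\alpha$, and read $T^{-1}$ as the empty bipartition. Both $S^l$ and $\widehat T^l$ are obtained from $T^{i-1}$ by adding the same number of boxes of the strip $T^i-T^{i-1}$. The strip has at most one box in each row, and $\widehat T^l$ uses the earliest rows. Hence $S^l=\widehat T^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\in\cT^\alpha(\rho)$ and $R\in\cT^\beta(\rho)$. By Propositions \ref{prop:steinberg} and \ref{prop:local} and Lemma \ref{lem:refine}, a generic pair in $\cX_T\times\cX_R$ has relative position $\eRS(\widehat T,\widehat R)$. The pair of partial flags that it refines then has relative position $\mat(\eRS(\widehat T,\widehat R))$. This proves (1). It also shows that $\eRSK$ is the inverse of the bijection $M\mapsto(T_M,R_M)$. Part (3) now follows from Propositions \ref{prop:steinberg} and \ref{prop:greene}.

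It remains to prove the description of the inverse in (2). Let $w=\std(M)$. Two balls in the same row or column of $M$ receive their row and column labels in opposite orders. For any other two balls, the labels compare as the coordinates do. The involution negates both labels. So labelling identifies the balls of $M$ with those of $w$, preserving the partial order and the involution, and hence positivity.

The balls of $M^{i,a'}$ are those whose row label has absolute value at most $l=\alpha_0+\cdots+\alpha_i$. By Propositions \ref{prop:steinberg}, \ref{prop:greene} and \ref{prop:local}, it follows that $T_M^i=T(w)^l$. Thus $T_M$ is the $\alpha$-merge of $T(w)$. In the same way, $R_M$ is the $\beta$-merge of $R(w)$.
\end{proof}

\appendix
\section{Examples}

\begin{example}
For $\alpha=\beta=(0,3)$ the flags are Lagrangian subspaces of $\C^6$, and $M$ is determined by the dimension $m_{11}$ of their intersection. Every entry of the bitableaux is $1$, so only the shape needs recording.
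\[
\begin{array}{c|c|c|c}
m_{11}&\std(M)&\gamma_1,\ldots,\gamma_6&(\mu,\nu)\\\hline
3&321&1,2,3,3,3,3&((1,1),(1))\\
2&21\bar3&1,2,2,3,3,3&((1),(1,1))\\
1&1\bar2\bar3&1,1,2,2,3,3&((1,1,1),\varnothing)\\
0&\bar1\bar2\bar3&0,1,1,2,2,3&(\varnothing,(1,1,1))
\end{array}
\]
\end{example}

\begin{example}\label{ex:RS}
Let $\rho=(0,2,0,1)$ and $\alpha=(0,2,1)$, so that $b(\rho)-c(\alpha)=4$. The sequence with $T^1=(0,1,0,1)$ is semistandard. The sequence with $T^1=(0,2)$ is admissible and has defect $1$, so its stratum has dimension $3$. The closures of these strata are the two components found in \cite[Example 2.21]{RS}.
\end{example}

\begin{example}
Let $x=0$ and $v\neq0$, so that $(\mu,\nu)=((1^n),\varnothing)$ and $b(\rho)=n(n-1)$. The isotropic subspaces $W$ of dimension $k\geq1$ that contain $v$ are those for which $\rho'=(\varnothing,(1^{n-k}))$. Here $\rho-\rho'$ has $n-k$ entries equal to $-1$, each lying between two entries equal to $1$. Theorem \ref{thm:B} gives the dimension
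\[
n(n-1)-(n-k)^2-\binom k2-(n-k)=(k-1)(2n-1-k)-\binom{k-1}{2}.
\]
This is the dimension of the variety of isotropic $(k-1)$-dimensional subspaces of $v^\perp/\C v$, as it must be.
\end{example}

\begin{thebibliography}{NRS2}
\bibitem[AH]{AH} P.~N. Achar and A. Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.
\bibitem[BF]{BF} T. Britz and S. Fomin, \emph{Finite posets and Ferrers shapes}, Adv. Math. \textbf{158} (2001), 86--127.
\bibitem[Fo]{Fo} S. Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. \textbf{4} (1995), 5--45.
\bibitem[Ga]{Ga} E.~R. Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 429--440.
\bibitem[Gr]{Gr} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math. \textbf{14} (1974), 254--265.
\bibitem[HT]{HT} A. Henderson and P.~E. Trapa, \emph{The exotic Robinson--Schensted correspondence}, J. Algebra \textbf{370} (2012), 32--45.
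\bibitem[Ka]{Kat} S. Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.
\bibitem[Kn]{Kn} D.~E. Knuth, \emph{Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. \textbf{34} (1970), 709--727.
\bibitem[vL]{vL} M.~A.~A. van Leeuwen, \emph{Flag varieties and interpretations of Young tableau algorithms}, J. Algebra \textbf{224} (2000), 397--426.
\bibitem[NRS1]{NRS1} V. Nandakumar, D. Rosso and N. Saunders, \emph{Irreducible components of exotic Springer fibres}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 609--637.
\bibitem[NRS2]{NRS2} V. Nandakumar, D. Rosso and N. Saunders, \emph{Irreducible components of exotic Springer fibres II: the exotic Robinson--Schensted algorithm}, Pacific J. Math. \textbf{310} (2021), 447--485; arXiv:1710.08948.
\bibitem[Ro]{Ro} D. Rosso, \emph{Classic and mirabolic Robinson--Schensted--Knuth correspondence for partial flags}, Canad. J. Math. \textbf{64} (2012), 1090--1121.
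\bibitem[RS]{RS} D. Rosso and N. Saunders, \emph{Exotic Spaltenstein varieties}, Contemp. Math. (2025). Statement numbers refer to arXiv:2410.00235.
\bibitem[SVP]{SVP} J. Shen and R. Van Peski, \emph{Groups with pairings, Hall modules, and Hall--Littlewood polynomials}, arXiv:2504.12405.
\bibitem[Sp]{Spa} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.
\bibitem[St1]{St1} R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. \textbf{36} (1976), 209--224.
\bibitem[St2]{St2} R. Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra \textbf{113} (1988), 523--528.
\bibitem[Tu]{Tu} W.~T. Tutte, \emph{The factorization of linear graphs}, J. London Math. Soc. \textbf{22} (1947), 107--111.
\end{thebibliography}

\end{document}
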